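\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cube}{\{-1,1\}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\dd}{\,\mathrm{d}}

\title{High-Order Talagrand and Eldan--Gross Inequalities\\ via Taylor's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the high-order Eldan--Gross, Falik--Samorodnitsky and Talagrand-type inequalities of Han and Li. It covers the Boolean and Gaussian settings at once and gives their explicit constants or better ones. No Besov-type functional is needed: Taylor's formula writes the Fourier weight of order at least $k$ as an integral whose kernel already absorbs the short-time singularity of the $k$-th gradient. Up to an absolute factor in the constant, the Eldan--Gross inequality of every order then follows by integrating one pointwise bound. The only non-elementary ingredient is hypercontractivity.
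\end{abstract}

\section{Introduction}

\subsection{Background}

The Poincar\'e inequality on the Boolean cube can be improved by a logarithmic factor when the derivatives of a function are sparse. The Kahn--Kalai--Linial theorem \cite{KKL} and Talagrand's influence inequality \cite{Tal94} are results of this kind. So is Talagrand's isoperimetric inequality \cite{Tal93}: for $f:\cube^n\to\cube$,
\begin{equation}\label{eq:Tal}
\E|\nabla f|\gtrsim \Var(f)\sqrt{1+\ln(1/\Var(f))}.
\end{equation}
Answering a question from \cite{Tal97}, Eldan and Gross \cite{EG} proved that such functions also satisfy
\begin{equation}\label{eq:EG1}
\E|\nabla f|\gtrsim \Var(f)\sqrt{\ln\Big(2+\frac{e}{\sum_i\Inf_i(f)^2}\Big)},
\end{equation}
where $\Inf_i(f)$ is the probability that flipping the $i$-th bit changes $f$. An $L^2$ relative of \eqref{eq:EG1} is due to Falik and Samorodnitsky \cite{FS}.

Shorter proofs of \eqref{eq:EG1} were found by van Handel \cite{Ros}, by Eldan, Kindler, Lifshitz and Minzer \cite{EKLM}, and by Ivanisvili and Zhang \cite{IZ}. The last two compare upper and lower bounds on the Fourier tail or the noise sensitivity at a well-chosen scale, and invoke \eqref{eq:Tal} when the variance is small. Chang and Li \cite{CL} developed the semigroup argument into a general variance-decay method.

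In the high-order versions, the variance is replaced by the Fourier weight of order at least $k$, and first derivatives by $k$-th ones. Influence inequalities of this type were proved by Tanguy \cite{Tan}, Oleszkiewicz \cite{Ole} and Przyby\l owski \cite{Prz}. The analogues of \eqref{eq:Tal} and \eqref{eq:EG1} are due to Han and Li \cite{HL}, and we know of no other proof of them for $k\ge2$. Their difficulty is that the $k$-th gradient along the semigroup $P_t$ obeys a bound of order $t^{-k/2}$, which is not integrable at $t=0$. They overcome it with the Besov-type functional
\[
\Big(\int_0^\infty 2\,\big\||\nabla^kP_tf|\big\|_2^{2/k}\dd t\Big)^k .
\]
They compare this functional with the Fourier weight, prove that it decays along the semigroup, and reach the Eldan--Gross inequality through $L^p$--$L^q$ and isoperimetric inequalities. We show that one can work with the Fourier weight itself.

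\subsection{Notations and settings}

We write $X\gtrsim Y$ if $X\ge cY$ for an absolute constant $c>0$, and put $\ln^+=\max\{\ln,0\}$. Expectations, norms $\|\cdot\|_p$ and inner products refer to the underlying probability measure, and $|\cdot|$ is the Euclidean length of a vector. The \emph{order} of an index $\kappa$ is $|\kappa|=\sum_i\kappa_i$.

In the \emph{Boolean setting}, the space is $\cube^n$ with the uniform measure, indices range over $\{0,1\}^n$, and $1\le k\le n$. We put $D_if(x)=\frac12\big(f(x^{i\mapsto1})-f(x^{i\mapsto-1})\big)$ and $D^\kappa=\prod_iD_i^{\kappa_i}$. The function $f$ is any real function.

In the \emph{Gaussian setting}, the space is $\R^n$ with the standard Gaussian measure $\gamma_n$, indices range over $\N^n=\{0,1,\dots\}^n$, and $k\ge1$. We put $D^\kappa=\prod_i\partial_i^{\kappa_i}/\sqrt{\kappa_i!}$. The function $f$ has weak derivatives up to order $k$ in $L^2(\gamma_n)$.

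In both settings $\nabla^kf=(D^\kappa f)_{|\kappa|=k}$. Let $W^m(f)$ be the Fourier weight of $f$ at level $m$ (see Section~\ref{sec:Fourier}), and abbreviate
\[
W=\sum_{m\ge k}W^m(f),\qquad E_p=\big\||\nabla^kf|\big\|_p^p,\qquad A_q=\sum_{|\kappa|=k}\|D^\kappa f\|_q^2 .
\]
We assume $W>0$, since otherwise there is nothing to prove. We omit the order $k=0$, for which the inequalities of \cite{HL} reduce to $\|f\|_p^p\ge\|f\|_2^2$, with $p=2$ or $|f|\le1$.

The constants are expressed through
\begin{equation}\label{eq:M}
M_k(p)=\Big(\frac2p\Big)^{1-1/k}\,p\,2^{-p/2}\,\sup_{x>0}\frac{1-e^{-x}}{x^{p/2}},\qquad 1\le p\le 2 .
\end{equation}
Note that $M_k(p)\ge M_1(p)\gtrsim1$ and $M_k(2)=1$. In statements about a single derivative, we set $r=2$ in the Boolean setting and $r=p$ in the Gaussian setting.

\subsection{Our results}

All statements hold in both settings. The main one is Theorem~\ref{thm:EG}. Theorems~\ref{thm:P}--\ref{thm:EG} together contain the ten theorems of \cite[Section 1.3]{HL}. There, $M_1$ stands in place of $M_k$, and each constant below is an increasing function of $M_k$.

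\subsubsection*{High-order Poincar\'e-type inequalities}

\begin{theorem}\label{thm:P}
If $\|f\|_\infty\le1$ and $p\in[1,2]$, then $E_p\ge C_1(p)\,W$, where
\[
C_1(p)=\Big(\int_0^1(1-t^2)^{p/2-1}\dd t\Big)^{-1}.
\]
\end{theorem}

\begin{remark}
We have $C_1(p)\le 1$, and the constant in \cite{HL} is $C_1(p)^k$. For $p=1$ we thus obtain $2/\pi$ instead of $(2/\pi)^k$.
\end{remark}

\subsubsection*{High-order $L^p$--$L^q$ inequalities}

\begin{theorem}\label{thm:pq}
Let $\|f\|_\infty\le1$, $p\in[1,2]$, $q\in[1,2)$, and $C_2(p,q)=\big(M_k(p)^{-2/p}+\frac{pq}{4e(2-q)}\big)^{-p/2}$. If $q\le p$, then
\begin{equation}\label{eq:pq}
\frac{E_p}{\big[1+\frac{q}{2k(2-q)}\ln^+\big(E_p/\||\nabla^kf|\|_q^2\big)\big]^{kp/2}}\ge C_2(p,q)^k\,W .
\end{equation}
If $q\le r$, then, with vanishing derivatives left out of the sum,
\begin{equation}\label{eq:pq-inf}
\sum_{|\kappa|=k}\frac{\|D^\kappa f\|_p^p}{\big[1+\frac{q}{2k(2-q)}\ln^+\big(\|D^\kappa f\|_p^p/\|D^\kappa f\|_q^2\big)\big]^{kr/2}}\ge C_2(r,q)^k\,W .
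\end{equation}
\end{theorem}

\subsubsection*{High-order isoperimetric-type inequalities}

\begin{theorem}\label{thm:iso}
Let $\|f\|_\infty\le1$, $p\in[1,2)$, and $C_3(p,t)=\big(M_k(t)^{-2/t}+\frac{t}{2e(2-p)}\big)^{-t/2}$. Let $d$ be the number of indices of order $k$. Then
\begin{align}
E_p&\ge C_3(p,p)^k\,W\Big[1+\frac1{2k}\ln\frac1W\Big]^{kp/2},\label{eq:iso}\\
\max_{|\kappa|=k}\|D^\kappa f\|_p^p&\ge C_3(p,r)^k\,\frac Wd\Big[1+\frac1{2k}\ln\frac dW\Big]^{kr/2}.\label{eq:iso-inf}
\end{align}
\end{theorem}

\subsubsection*{High-order Falik--Samorodnitsky and Eldan--Gross inequalities}

\begin{theorem}\label{thm:EG}
For every $f$ and $q\in[1,2)$,
\begin{equation}\label{eq:FS}
E_2\ge W\Big[1+\frac{q}{2k(2-q)}\ln^+\frac W{A_q}\Big]^k .
\end{equation}
If moreover $\|f\|_\infty\le1$ and $q\le p<2$, then
\begin{equation}\label{eq:EG}
E_p\ge C_4(p,q)^k\,W\Big[1+\frac{q}{2k(2-q)}\ln^+\frac1{A_q}\Big]^{kp/2},
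\end{equation}
where $C_4(p,q)=\big(\frac{2}{2-q}M_k(p)^{-2/p}+\frac{pq}{2e(2-p)(2-q)}\big)^{-p/2}\gtrsim(2-p)(2-q)$.
\end{theorem}

The following form has an even shorter proof.

\begin{theorem}\label{thm:direct}
If $\|f\|_\infty\le1$ and $p\in[1,2)$, then
\[
E_p\ge\frac p2\,W\Big[1+\frac{2-p}{4(kp+2)}\ln^+\frac1{A_1}\Big]^{kp/2}.
\]
\end{theorem}

\begin{remark}
Since $A_1\le A_q$ and $kp+2\le4k$, Theorem~\ref{thm:direct} gives \eqref{eq:EG} for all $p,q\in[1,2)$ with $(2-p)(2-q)/32$ in place of $C_4(p,q)$. For $k=p=1$ it contains \eqref{eq:EG1}. It does not always reach the exact value $C_4(p,q)$, which is why we prove both theorems.
\end{remark}

\subsection{Proof outline: integrating against the Taylor kernel}

Let $T_z$ be the noise operator and $H(z)=\sum_{|\kappa|=k}\langle D^\kappa f,T_zD^\kappa f\rangle$. Take $p=q=1$ and $|f|\le1$. Taylor's formula, Bessel's inequality and hypercontractivity give, respectively,
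\[
W=\int_0^1ks^{k-1}H(1-s)\dd s,\qquad H(\rho)\le \frac{E_1}{(1-\rho^2)^{k/2}},\qquad H(\rho^2)\le A_1^{u}H(\rho)^{1-u},
\]
where $u=\frac{1-\rho}{1+\rho}$. Suppose that $A_1<1$ and put $s=1-\rho^2\le4u$. Since $A_1\le E_1^2$, the two inequalities combine to $H(1-s)\le E_1s^{-k/2}A_1^{s/8}$. Hence
\[
W\le E_1\int_0^1ks^{k/2-1}A_1^{s/8}\dd s\le k\,\Gamma(k/2)\,E_1\Big(\frac{8}{\ln(1/A_1)}\Big)^{k/2}.
\]
This is the Eldan--Gross inequality of order $k$. The kernel $s^{k-1}$ has removed the singularity $s^{-k/2}$, no scale had to be chosen, and no isoperimetric inequality was used. To obtain the exact constants of Theorem~\ref{thm:EG}, we cut the same integral at one point and apply a triangle inequality (Lemma~\ref{lem:triangle}).

Several ingredients are known. On the cube, the formula for $W$ is \cite[Proposition 4.1]{Prz}, which extends the case $k=2$ in \cite{Ole}. In \cite{Prz} it is combined with hypercontractivity for each influence separately. A related Gaussian expansion appears in \cite{Tan}. Spending half of the time on smoothing and half on hypercontractivity is an idea of Cordero-Erausquin and Ledoux \cite[Theorem 6]{CEL}. The two estimates of Section~\ref{sec:est} occur, in other variables, in \cite{HL}, and have first-order predecessors in \cite{IVV,Ros,IZ}. We prove both in full. The optimization in Lemma~\ref{lem:master} and the algebra that follows it are adapted from \cite{CL,HL}. Our contribution is to use the Taylor kernel for the $L^p$ energies, together with Lemma~\ref{lem:triangle} and the direct integration above.

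\section{Preliminaries}

The facts in this section are standard; see \cite{OD}.

\subsection{Fourier analysis}\label{sec:Fourier}

Let $h_\alpha(x)=\prod_ix_i^{\alpha_i}$ in the Boolean setting, and let $h_\alpha$ be the normalized Hermite polynomials in the Gaussian setting. These functions form an orthonormal basis of $L^2$. Write $f=\sum_\alpha\widehat f(\alpha)h_\alpha$ and $W^m(f)=\sum_{|\alpha|=m}\widehat f(\alpha)^2$. With $\binom\alpha\kappa=\prod_i\binom{\alpha_i}{\kappa_i}$, we have
\begin{equation}\label{eq:Fourier}
D^\kappa f=\sum_{\alpha\ge\kappa}\binom\alpha\kappa^{1/2}\widehat f(\alpha)\,h_{\alpha-\kappa},
\qquad
\sum_{|\kappa|=k}\binom\alpha\kappa=\binom{|\alpha|}k .
\end{equation}

\subsection{Semigroup analysis}

Given a point $x$ and $z\in[0,1)$, let
\begin{equation}\label{eq:y}
y=zx+\sqrt{1-z^2}\,\xi ,
\end{equation}
where the $\xi_i$ are independent, with mean $0$ and variance $1$. In the Gaussian setting they are standard Gaussians. In the Boolean setting, $\xi_i$ takes the two values for which $y_i=\pm1$. Put $T_zf(x)=\E_\xi f(y)$ and $T_1f=f$. Then $T_zh_\alpha=z^{|\alpha|}h_\alpha$, so the operators $T_z$ are symmetric and $T_zT_w=T_{zw}$. By Jensen's inequality they contract every $L^p$ norm, also for vector-valued functions.

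\begin{proposition}[Hypercontractivity \cite{Bon,Bec,Nel,Gro}]\label{prop:hyp}
In both settings, $\|T_{\sqrt w}\,G\|_2\le\|G\|_{1+w}$ for all $G\in L^2$ and $w\in[0,1]$.
\end{proposition}

\section{Derivative estimates}\label{sec:est}

Fix a nonempty set $\K$ of indices of order $k$, and put $g=(D^\kappa f)_{\kappa\in\K}$. The set $\K$ consists of all such indices unless we say otherwise; singletons are needed only for \eqref{eq:pq-inf} and \eqref{eq:iso-inf}. Extending the earlier notation, write $E_p=\E|g|^p$ and $A_q=\sum_{\kappa\in\K}\|D^\kappa f\|_q^2$. For $p\in[1,2]$,
\begin{equation}\label{eq:AE}
A_1\le A_p\le E_p^{2/p},
\end{equation}
where the second bound is Jensen's inequality for the $\ell^{2/p}$ norm of the vector $(|D^\kappa f|^p)_\kappa$. Define
\[
H(z)=\E[g\cdot T_zg]=\sum_{\kappa\in\K}\|T_{\sqrt z}D^\kappa f\|_2^2,\qquad 0\le z\le1 .
\]
This is a power series with nonnegative coefficients. In particular $H$ is nondecreasing, and $H(1)=E_2<\infty$.

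\begin{lemma}\label{lem:smooth}
Let $p\in[1,2]$, and assume $\|f\|_\infty\le1$ if $p<2$. Then, for $z\in[0,1)$,
\[
H(z)\le E_p\,(1-z^2)^{-k(1-p/2)} .
\]
\end{lemma}

\begin{proof}
For $p=2$ this says $H(z)\le H(1)$. Let $p<2$, fix $x$, and take $y$ as in \eqref{eq:y}. The variables $h_\kappa(\xi)$, $\kappa\in\K$, are orthonormal, and
\[
\E_\xi\big[f(y)h_\kappa(\xi)\big]=(1-z^2)^{k/2}\,T_zD^\kappa f(x).
\]
On the cube this holds because $f$ is affine in $y_i$ with slope $D_if$, so that $\E_{\xi_i}[f(y)\xi_i]=\sqrt{1-z^2}\,D_if(y)$ for each $i$. In the Gaussian setting it is integration by parts in $\xi$, which is legitimate because the law of $y$ has a bounded density with respect to $\gamma_n$. As $|f|\le1$, Bessel's inequality gives $|T_zg|\le B:=(1-z^2)^{-k/2}$. By H\"older's inequality and contraction,
\[
H(z)\le B^{2-p}\,\E\big[|g|\,|T_zg|^{p-1}\big]\le B^{2-p}\,\big\||g|\big\|_p\,\big\||T_zg|\big\|_p^{p-1}\le B^{2-p}E_p .\qedhere
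\]
\end{proof}

\begin{lemma}\label{lem:hyp}
Let $q\in[1,2)$, $\beta=\frac q{2-q}$, $0\le u\le1/\beta$ and $w=\frac{1-u}{1+u}$. Then, for $z\in[0,1]$,
\[
H(zw)\le A_q^{\beta u}\,H(z)^{1-\beta u}.
\]
\end{lemma}

\begin{proof}
Put $\theta=\beta u$, so that $\frac1{1+w}=\frac\theta q+\frac{1-\theta}2$, and let $G_\kappa=T_{\sqrt z}D^\kappa f$. Proposition~\ref{prop:hyp}, H\"older's inequality and contraction give
\[
\|T_{\sqrt w}\,G_\kappa\|_2^2\le\|G_\kappa\|_{1+w}^2\le\|D^\kappa f\|_q^{2\theta}\,\|G_\kappa\|_2^{2(1-\theta)} .
\]
Sum over $\kappa$ and apply H\"older's inequality to the sum.
\end{proof}

\section{Taylor's formula for the Fourier tail}

For $w\in[0,1]$, define
\begin{equation}\label{eq:F}
F(w)=\int_0^wk(w-z)^{k-1}H(z)\dd z=w^k\int_0^1k(1-z)^{k-1}H(zw)\dd z .
\end{equation}

\begin{lemma}\label{lem:Taylor}
If $\K$ consists of all indices of order $k$, then $F(w)=\sum_{m\ge k}w^m\,W^m(f)$. In particular, $F(1)=W$.
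\end{lemma}

\begin{proof}
By \eqref{eq:Fourier}, $H(z)=\sum_{m\ge k}\binom mkz^{m-k}\,W^m(f)$. Thus $k!\,H$ is the $k$-th derivative of the series in the statement, whose lower derivatives vanish at $0$. Apply Taylor's formula with integral remainder.
\end{proof}

For a general $\K$ we define $W=F(1)$, and we write $W_\kappa$ for this number when $\K=\{\kappa\}$. By linearity, the $W_\kappa$ add up to $\sum_{m\ge k}W^m(f)$.

\begin{lemma}\label{lem:triangle}
For every $w\in[0,1]$,
\[
W^{1/k}\le F(w)^{1/k}+I(w)^{1/k},\qquad\text{where }\ I(w)=\int_w^1k(1-z)^{k-1}H(z)\dd z .
\]
\end{lemma}

\begin{proof}
Let $\nu=H(0)\delta_0+H'(t)\dd t$, the positive measure on $[0,1]$ with $\nu([0,z])=H(z)$. By Fubini's theorem,
\[
W=\int(1-t)^k\dd\nu,\qquad F(w)=\int(w-t)_+^k\dd\nu,\qquad I(w)=\int\min\{1-t,1-w\}^k\dd\nu .
\]
Since $1-t=(w-t)_++\min\{1-t,1-w\}$, the claim is the triangle inequality in $L^k(\nu)$.
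\end{proof}

\section{Proofs of main theorems}

Throughout this section, $\beta=\frac q{2-q}$.

\subsection{The master inequality}

\begin{lemma}\label{lem:master}
Let $1\le q\le p\le2$ with $q<2$, and assume $\|f\|_\infty\le1$ if $p<2$. For every $\K$ with $W>0$,
\[
E_p\ge M_k(p)^k\,W\,R^{kp/2},\qquad\text{where }\ R=1+\frac\beta{2k}\ln^+\frac W{A_q}.
\]
\end{lemma}

\begin{proof}
Let $0<u\le1/\beta$ and $w=\frac{1-u}{1+u}\le e^{-2u}$. We bound the two terms in Lemma~\ref{lem:triangle}. In the last integral of \eqref{eq:F}, $k(1-z)^{k-1}\dd z$ is a probability measure under which $H$ has mean $W$. So the bound $H(zw)\le H(z)$, Lemma~\ref{lem:hyp} and Jensen's inequality give
\[
F(w)\le w^k\min\big\{W,\ A_q^{\beta u}\,W^{1-\beta u}\big\}\le e^{-2kRu}\,W .
\]
Lemma~\ref{lem:smooth} and the substitution $z=\frac{1-v}{1+v}$ give
\[
I(w)\le 2^{k(p-1)}E_p\int_0^u\frac{k\,v^{kp/2-1}}{(1+v)^{1+k(p-1)}}\dd v\le\frac2p\,2^{k(p-1)}u^{kp/2}E_p .
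\]
By Lemma~\ref{lem:triangle}, $(1-e^{-2Ru})^k\,W\le I(w)$. With $x=2Ru$ and $\psi(x)=x^{-p/2}(1-e^{-x})$, we obtain
\[
E_p\ge\frac p2\,\big(2^{1-p/2}\psi(x)\big)^k\,W\,R^{kp/2}\qquad\text{for }0<x\le 2R/\beta .
\]
For $x\ge2/\beta$ we have $x\psi'(x)/\psi(x)=\frac x{e^x-1}-\frac p2\le\frac2{2+x}-\frac q2\le0$. Since $R\ge1$, the supremum of $\psi$ over the allowed range is therefore its supremum over $(0,\infty)$. Comparing with \eqref{eq:M} finishes the proof.
\end{proof}

We shall use the lemma in the form
\begin{equation}\label{eq:master}
1+\frac\beta{2k}\ln^+\frac W{A_q}\le\mu\lambda,\qquad\text{where }\ \lambda=\Big(\frac{E_p}W\Big)^{2/(kp)},\quad \mu=M_k(p)^{-2/p}.
\end{equation}
For a single nonzero derivative, with $\|f\|_\infty\le1$ and $q\le r$, the lemma gives
\begin{equation}\label{eq:single}
\|D^\kappa f\|_p^p\ge\|D^\kappa f\|_r^r\ge M_k(r)^k\,W_\kappa\Big[1+\frac\beta{2k}\ln^+\frac{W_\kappa}{\|D^\kappa f\|_q^2}\Big]^{kr/2}.
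\end{equation}
The first step is an equality in the Gaussian setting, and follows from $|D^\kappa f|\le1$ on the cube.

\subsection{High-order Poincar\'e-type inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
Put $t=(1-z)^k$. By convexity $(1+z)^k\ge2-t$, so $(1-z^2)^k\ge t(2-t)$. Lemmas~\ref{lem:Taylor} and~\ref{lem:smooth} now give
\[
W\le E_p\int_0^1\big(t(2-t)\big)^{p/2-1}\dd t=E_p/C_1(p).\qedhere
\]
\end{proof}

\subsection{High-order $L^p$--$L^q$ inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:pq}]
We have $\ln^+(E_p/A_q)\le\ln^+(W/A_q)+\frac{kp}2\ln^+\lambda$ and $\ln^+\lambda\le\lambda/e$. Hence \eqref{eq:master} gives
\[
1+\frac\beta{2k}\ln^+\frac{E_p}{A_q}\le\Big(\mu+\frac{\beta p}{4e}\Big)\lambda=C_2(p,q)^{-2/p}\lambda .
\]
This implies \eqref{eq:pq}, since $A_q\le\||\nabla^kf|\|_q^2$ by \eqref{eq:AE}. Now start from \eqref{eq:single} instead, with $\lambda=(\|D^\kappa f\|_p^p/W_\kappa)^{2/(kr)}$. The same two lines show that the $\kappa$-th term of \eqref{eq:pq-inf} is at least $C_2(r,q)^k\,W_\kappa$. Sum over $\kappa$.
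\end{proof}

\subsection{High-order isoperimetric-type inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By \eqref{eq:AE}, $A_p\le E_p^{2/p}=\lambda^kW^{2/p}$, so $\ln(W/A_p)\ge\frac{2-p}p\ln\frac1W-k\ln\lambda$. Inserting this into \eqref{eq:master} with $q=p$ gives
\begin{equation}\label{eq:iso-lambda}
1+\frac1{2k}\ln\frac1W\le\mu\lambda+\frac p{2(2-p)}\ln\lambda\le\Big(\mu+\frac p{2e(2-p)}\Big)\lambda .
\end{equation}
As $W\le\|f\|_2^2\le1$, the left side is positive, and \eqref{eq:iso} follows.

For \eqref{eq:iso-inf}, choose $\kappa$ with $W_\kappa\ge W':=W/d$. Then \eqref{eq:single} holds with $q=p$ and with $W'$ in place of $W_\kappa$. Put $\lambda=(\|D^\kappa f\|_p^p/W')^{2/(kr)}$, so that $\|D^\kappa f\|_p^2=\lambda^{kr/p}(W')^{2/p}$. The computation above becomes
\[
1+\frac1{2k}\ln\frac1{W'}\le M_k(r)^{-2/r}\lambda+\frac r{2(2-p)}\ln\lambda\le C_3(p,r)^{-2/r}\lambda .\qedhere
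\]
\end{proof}

\subsection{High-order Falik--Samorodnitsky and Eldan--Gross inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:EG}]
Inequality \eqref{eq:FS} is Lemma~\ref{lem:master} with $p=2$. For \eqref{eq:EG}, note that $\ln^+(1/A_q)\le\ln^+(W/A_q)+\ln(1/W)$, because $W\le1$. Adding $\beta$ times \eqref{eq:iso-lambda} to \eqref{eq:master} therefore gives
\[
1+\frac\beta{2k}\ln^+\frac1{A_q}\le\Big((1+\beta)\mu+\frac{\beta p}{2e(2-p)}\Big)\lambda=C_4(p,q)^{-2/p}\lambda .
\]
Raise both sides to the power $kp/2$.
\end{proof}

The last proof uses only Section~\ref{sec:est} and Lemma~\ref{lem:Taylor}.

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
Put $N=kp/2$ and $\ell=\frac{2-p}8\ln^+(1/A_1)$. For $\rho\in[0,1)$, let $s=1-\rho^2$ and $u=\frac{1-\rho}{1+\rho}\ge s/4$. We claim that
\[
H(1-s)\le E_p\,s^{N-k}e^{-\ell s}.
\]
If $A_1\ge1$, this follows from $H(\rho^2)\le H(\rho)$ and Lemma~\ref{lem:smooth}. If $A_1<1$, apply Lemma~\ref{lem:hyp} with $q=1$ and $z=w=\rho$, then Lemma~\ref{lem:smooth} with $s^{N-k}\ge1$, and then \eqref{eq:AE}:
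\[
H(\rho^2)\le A_1^u\big(E_p\,s^{N-k}\big)^{1-u}\le E_p\,s^{N-k}\Big(\frac{A_1}{E_p}\Big)^u\le E_p\,s^{N-k}A_1^{(1-p/2)u}\le E_p\,s^{N-k}e^{-\ell s}.
\]
Lemma~\ref{lem:Taylor} now gives
\[
W\le\frac2p\,E_p\int_0^1Ns^{N-1}e^{-\ell s}\dd s\le\frac2p\,E_p\Big(1+\frac\ell{N+1}\Big)^{-N},
\]
which is the theorem. To check the last step, let $S$ have density $Ns^{N-1}$ on $[0,1]$, and let $Y$ be an independent Gamma variable of shape $N+1$ and scale $1$. Then $SY$ is a Gamma variable of shape $N$. Jensen's inequality in $Y$ gives $\E e^{-\ell S}\le\E e^{-\ell SY/(N+1)}=\big(1+\frac\ell{N+1}\big)^{-N}$.
\end{proof}

\end{document}
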